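\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title[A short proof for the density-dependent Euler equations]
{A short proof of well-posedness for the density-dependent
incompressible Euler equations in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R. Danchin's local existence and uniqueness theorem
for the density-dependent incompressible Euler equations in $\R^N$, with finite
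energy data in any Besov space $B^s_{p,r}$, $1<p<\infty$, that consists of
Lipschitz functions. The critical index is included, and the variations of the
density may be large.

Three linear operations enter the problem: division by the density, composition
with the flow, and the projection that yields the pressure. For each of them,
the Besov estimate follows from an $L^p$ bound and a formula for the first
derivatives. One contraction argument then gives existence and uniqueness for
all $p$. The integrability condition that the original statement imposes on the
density when $p<2$ turns out to hold automatically.
\end{abstract}
\maketitle

We consider an ideal incompressible fluid with variable density which fills
$\R^N$, $N\geq2$, and is driven by a force $f$. Its density $\rho>0$, velocity
$u$ and pressure $\Pi$ obey
\begin{equation}\label{eq:euler}
\left\{\begin{array}{l}
\pa_t\rho+u\cdot\nabla\rho=0,\\[1ex]
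\rho(\pa_tu+u\cdot\nabla u)+\nabla\Pi=\rho f,\\[1ex]
\dv u=0,
\end{array}\right.
\end{equation}
and the corresponding energy balance is
\begin{equation}\label{eq:energy}
\|(\sqrt\rho\,u)(t)\|_{L^2}^2=\|\sqrt{\rho_0}\,u_0\|_{L^2}^2
+2\int_0^t\!\!\int_{\R^N}\rho f\cdot u\,dx\,d\tau.
\end{equation}

The local theory of \eqref{eq:euler} goes back to J. Marsden \cite{M} and to
H. Beir\~ao da Veiga and A. Valli \cite{BV}. In the whole space, D. Chae and
J. Lee \cite{CL} and R. Danchin \cite{D06} reached the critical regularity in
spaces built on $L^2$. Danchin \cite{D10} then treated all the spaces
$B^s_{p,r}$ of Lipschitz functions with $1<p<\infty$, for velocities of finite
energy and with no smallness condition on the density. He bounds the pressure by
localizing its equation in frequency, which calls for commutator estimates and a
nonlinear Bernstein inequality. Solutions are obtained by iteration if $p\geq2$.
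If $p<2$, he uses a second approximation, which rests on a continuation criterion.

The simplest earlier approach that we know is that of R. Danchin and F. Fanelli
\cite{DF}. They write the pressure equation as a Poisson equation, and absorb
the lower order term $\nabla\log\rho\cdot\nabla\Pi$ by interpolation. They note
that this applies to every $p$ and carry out the proof for $p=\infty$. Their
argument keeps the iteration of \cite{D10}, the composition theorem in Besov
spaces, and the Besov theory of the transport equation, which itself depends on
commutator estimates (see \cite[Chap.~3]{BCD}). More recently, A. Pan \cite{P}
has recovered local existence in Sobolev spaces, without force, from a vorticity
formulation.

\smallbreak
Our aim is to prove the main theorem of \cite{D10} without these tools. Suppose
that a linear operator is bounded on $L^p$, and that differentiating once
produces only the same operator and multiplications by elements of the algebra
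$B^{s-1}_{p,r}$. Then its boundedness passes from regularity $\sigma$ to
regularity $\sigma+1$, up to $s$, and interpolation fills the gaps. We apply
this remark three times. For the division by $\rho$, the differentiation formula
is Leibniz' rule. For the composition with the flow, it is the chain rule. For
the pressure, it is the system
$$
\dv G=\dv(f-u\cdot\nabla u),\qquad \curl G=-\rho^{-1}\nabla\rho\wedge G
$$
satisfied by $G:=\rho^{-1}\nabla\Pi$. In this way the equations are never
localized in frequency, and the only nonlinear fact about Besov spaces that we
quote is the algebra property. No term has to be absorbed, so the regularity of
the pressure is proved together with its estimate. The cases $p<2$ and $p\geq2$
differ only in the few lines that bound $G$ in $L^p$.

\smallbreak
Several ingredients are borrowed. That $\nabla\rho$ contributes only a lower
order term to the pressure equation is the idea of \cite{DF}. C. Burtea
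\cite{B}, working on the Navier--Stokes equations, estimated
$\rho^{-1}\nabla\Pi$ by showing with paraproducts that its solenoidal part is
smoother than $\nabla\Pi$. The weighted projector of Section~\ref{s:elliptic} is
familiar from the geometric description of \eqref{eq:euler}, see \cite{P}.
Estimates for the composition with a diffeomorphism are classical in fluid
mechanics \cite{BB,DM}, and so is the use of a weak norm to contract a ball of a
strong norm \cite{K}. From \cite{D10} we keep the $L^2$ bound on the pressure as
a starting point, the use of H\"older's inequality when $p<2$, the symmetry of
\eqref{eq:sym} in the stability estimate, and the energy argument that restores
incompressibility.

\smallbreak
The theorem is stated in Section~\ref{s:result}. Section~\ref{s:tools} contains
the bootstrap lemma and its first two applications, and
Section~\ref{s:elliptic} the third. The proof is completed in
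Section~\ref{s:proof}.

\medbreak\noindent\emph{Notation.}
We set $\cQ:=\nabla\Delta^{-1}\dv$ and $\cP:=\Id-\cQ$. A field $w\in L^2$ is thus
divergence-free if and only if $\cQ w=0$, and is a gradient if and only if
$\cP w=0$. The matrices $\curl w$ and $a\wedge w$ have entries
$\pa_jw^k-\pa_kw^j$ and $a^jw^k-a^kw^j$.

The symbol $\cC_b$ means continuous and bounded. The space $\cC_w(I;B^s_{p,r})$
consists of the bounded weak-$*$ continuous maps, that is, of the maps which are
bounded in $B^s_{p,r}$ and continuous in $\cS'$. The space $L^1(I;B^s_{p,r})$
consists of the measurable maps $I\to L^p$ whose $B^s_{p,r}$ norm is integrable.
For $r<\infty$ this is the usual Bochner space.

\section{Main result}\label{s:result}

Throughout the paper we fix $1<p<\infty$, $1\leq r\leq\infty$ and $s\in\R$ such
that
$$
s>1+N/p,\qquad\text{or}\qquad s=1+N/p\ \text{ and }\ r=1.\leqno(C)
$$
If $p<2$, we set $p^*:=2p/(2-p)$, so that $1/p=1/p^*+1/2$.

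\begin{thm}\label{th:main}
Let $\rho_0$ satisfy $0<\inf\rho_0\leq\sup\rho_0<\infty$ and
$\nabla\rho_0\in B^{s-1}_{p,r}$. Let $u_0\in L^2\cap B^s_{p,r}$ be
divergence-free, and let
$f\in L^1([-T_0,T_0];B^s_{p,r})\cap\cC([-T_0,T_0];L^2)$, where $T_0>0$.

Then, for some $T\in(0,T_0]$, System \eqref{eq:euler} has exactly one solution
on $I:=[-T,T]$ that starts from $(\rho_0,u_0)$ and satisfies
\begin{itemize}
\item $\rho^{\pm1}\in\cC_b(I\times\R^N)$ and $\nabla\rho\in\cC_w(I;B^{s-1}_{p,r})$,
\item $u\in\cC^1(I;L^2)\cap\cC_w(I;B^s_{p,r})$,
\item $\nabla\Pi\in\cC(I;L^2)\cap L^1(I;B^s_{p,r})$.
\end{itemize}
Equality \eqref{eq:energy} holds on $I$. If $r<\infty$, then $\cC_w$ may be
replaced by $\cC$. If $p<2$, there is a unique constant $\ov\rho>0$ with
$\rho_0-\ov\rho\in L^{p^*}$, and $\rho-\ov\rho\in\cC(I;L^{p^*})$.
\end{thm}

Let us compare this statement with those of \cite{D10}.
\begin{itemize}
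\item It is \cite[Theorem 1]{D10} with one hypothesis removed. There, the
existence of $\ov\rho$ is assumed when $p<2$, and the assumption is shown to be
unnecessary if $N\geq3$ and $p>N/(N-1)$. By Lemma~\ref{l:density} below, it
follows from the other hypotheses in all cases.
\item The proof allows any $T\leq T_0$ such that
$$
T\bigl(\|u_0\|_{L^2\cap B^s_{p,r}}
+\|f\|_{L^1([-T_0,T_0];L^2\cap B^s_{p,r})}\bigr)\leq c,
$$
where $c>0$ depends only on $N,s,p,r$, $\inf\rho_0$, $\sup\rho_0$ and
$\|\nabla\rho_0\|_{B^{s-1}_{p,r}}$.
\item The other results of \cite{D10} (continuation criterion, infinite energy,
$p=\infty$) are neither used nor reproved here.
\end{itemize}

\section{Tools}\label{s:tools}

We abbreviate
$$
B^\sigma:=B^\sigma_{p,r},\qquad A:=B^{s-1},\qquad E:=L^2\cap B^s.
$$
The norm of $g$ in $B^\sigma$ is the $\ell^r$ norm of
$(2^{j\sigma}\|\Delta_jg\|_{L^p})_{j\geq-1}$, where the $\Delta_j$ are the
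nonhomogeneous Littlewood--Paley blocks, and
$\|g\|_E:=\|g\|_{L^2}+\|g\|_{B^s}$. Constants $C$ depend only on $N$ and on the
indices of the spaces involved. Constants $C_M$ may also depend on $M$.

The next statement lists the textbook facts about these spaces that we use.

\begin{prop}\label{p:facts}
Let $\sigma>0$ and $0<\theta<1$.
\begin{enumerate}
\item[(i)] We have $B^\sigma\hookrightarrow B^{\theta\sigma}\hookrightarrow L^p$
and $\|g\|_{B^{\sigma+1}}\approx\|g\|_{L^p}+\|\nabla g\|_{B^\sigma}$.
\item[(ii)] Real interpolation gives $(L^p,W^{1,p})_{\theta,r}=B^\theta$ and
$(L^p,B^\sigma)_{\theta,r}=B^{\theta\sigma}$.
\item[(iii)] Under Condition $(C)$, both $A$ and $B^s$ are Banach algebras, and
$A\hookrightarrow\cC_b(\R^N)$.
\item[(iv)] The operators $\pa_j\pa_k\Delta^{-1}$, hence also $\cP$ and $\cQ$,
are bounded on $L^q$ for $1<q<\infty$, and on $B^\sigma$.
\item[(v)] The norm of $B^\sigma$ is lower semicontinuous for convergence in
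$\cS'$ and satisfies Minkowski's integral inequality. If $r<\infty$, the
mollifications of $g\in B^\sigma$ converge to $g$ in $B^\sigma$.
\end{enumerate}
\end{prop}

For (i) and (iii), see \cite[Chap.~2]{BCD}, and for (ii), see
\cite[Chap.~6]{BL}. Item (iv) for $L^q$ is the Calder\'on--Zygmund theorem. The
remaining assertions follow from their $L^p$ versions and the definition of the
norm.

\smallbreak
Call a space $X$ \emph{admissible} if $X=L^p$, or $X=B^\sigma$ with
$0<\sigma\leq s-1$. Set $X^+:=W^{1,p}$ in the first case and
$X^+:=B^{\sigma+1}$ in the second. Then $A$ and $X^+$ embed in $X$, and
\begin{equation}\label{eq:X}
\|g\|_{X^+}\approx\|g\|_{L^p}+\|\nabla g\|_X,\qquad
\|ag\|_X\leq C\|a\|_A\|g\|_X.
\end{equation}
Indeed, the product estimate holds for $X=L^p$ and $X=A$ by (iii), and in
between by (ii).

All our linear estimates in Besov spaces come from the following bootstrap
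lemma. A set of operators is said to be bounded in a space $Y$ if their norms as
maps from $Y$ to $Y$ have a common bound.

\begin{lem}\label{l:boot}
Let $\cF$ be a set of functions, or a set of linear operators, that is bounded
in $L^p$. Suppose that, for every admissible $X$,
$$
\cF\text{ is bounded in }X\quad\Longrightarrow\quad\cF\text{ is bounded in }X^+.
$$
Then $\cF$ is bounded in $B^\sigma$ for every $\sigma\in(0,s]$.
\end{lem}

\begin{proof}
Let $J$ be the set of $\sigma\in(0,s]$ for which the conclusion holds. The
choice $X=L^p$ and interpolation give $(0,1)\subset J$. If $\sigma\in J$, then
$(0,\sigma]\subset J$ by interpolation, and the choice $X=B^{\min(\sigma,s-1)}$
gives $\min(\sigma+1,s)\in J$. So we reach $s$ in finitely many steps.
\end{proof}

The first application concerns the density. For $M\geq1$, let
$$
\cD_M:=\bigl\{\rho\ :\ M^{-1}\leq\rho\leq M,\ \ \|\nabla\rho\|_A\leq M\bigr\}.
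$$

\begin{lem}\label{l:density}
Let $\rho\in\cD_M$. The multiplications by $\rho$ and by $\rho^{-1}$ have norm
at most $C_M$ on $L^p$ and on $B^\sigma$, $0<\sigma\leq s$. If $p<2$, then
$\|\rho-\ov\rho\|_{L^{p^*}}\leq C_M$ for some constant $\ov\rho\in[M^{-1},M]$.
\end{lem}

\begin{proof}
We have
$$
\nabla(\rho g)=\rho\nabla g+g\nabla\rho,\qquad
\nabla(\rho^{-1}g)=\rho^{-1}\nabla g-\rho^{-1}\rho^{-1}g\nabla\rho.
$$
If the multiplications by $\rho^{\pm1}$, $\rho\in\cD_M$, are bounded in an
admissible $X$, then by \eqref{eq:X} both right-hand sides have norm at most
$C_M\|g\|_{X^+}$ in $X$. So Lemma~\ref{l:boot} applies.

Let now $p<2$. As $N\geq2$, the exponent $q:=Np/(N-p)$ satisfies $q\leq p^*$.
Let $m_n\in[M^{-1},M]$ be the mean of $\rho$ on the ball $\{|x|<n\}$. The
Sobolev--Poincar\'e inequality, which is scale invariant, gives
$\|\rho-m_n\|_{L^q(|x|<n)}\leq C\|\nabla\rho\|_{L^p}$. If $\ov\rho$ is a limit
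point of $(m_n)$, Fatou's lemma yields $\|\rho-\ov\rho\|_{L^q}\leq CM$. Since
also $|\rho-\ov\rho|\leq M$, the $L^{p^*}$ bound follows.
\end{proof}

The second application concerns transport. For $T,R>0$ and $I=[-T,T]$, let
$$
\cV_{T,R}:=\bigl\{v\in\cC(I;L^2)\ :\ \dv v=0\ \text{ and }\
\|v(t)\|_E\leq R\ \text{ for all }t\in I\bigr\}.
$$
A field $v\in\cV_{T,R}$ is bounded, and is $\cC^1$ in $x$ with bounded gradient.
Its flow, defined by $\pa_\tau\phi_{\tau,t}=v(\tau,\phi_{\tau,t})$ and
$\phi_{t,t}(x)=x$, therefore consists of measure preserving diffeomorphisms. The
operators $S_{t,\tau}g:=g\circ\phi_{\tau,t}$ satisfy
$S_{t,t'}S_{t',\tau}=S_{t,\tau}$. They are isometries of every $L^q$, and are
strongly continuous in $(t,\tau)$ if $q<\infty$. For $z_0\in L^\infty$ and
$h\in L^1(I;L^\infty)$, the unique bounded solution of
$\pa_tz+v\cdot\nabla z=h$ with $z(0)=z_0$ is
\begin{equation}\label{eq:duhamel}
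z(t)=S_{t,0}z_0+\int_0^tS_{t,\tau}h(\tau)\,d\tau.
\end{equation}
It belongs to $\cC(I;L^q)$ if $z_0\in L^q$, $h\in L^1(I;L^q)$ and $q<\infty$.

\begin{prop}\label{p:transport}
There is a constant $K\geq1$, depending only on $N,s,p,r$, such that if
$TR\leq1$, $v\in\cV_{T,R}$ and $t,\tau\in I$, then
\begin{equation}\label{eq:transport}
\|S_{t,\tau}g\|_{B^s}\leq K\|g\|_{B^s}\quad\text{and}\quad
\|\nabla S_{t,\tau}g\|_A\leq K\|\nabla g\|_A,
\end{equation}
each inequality being valid whenever its right-hand side is finite. If moreover
$r<\infty$, $\nabla z_0\in A$ and $h\in L^1(I;B^s)$, then the function
\eqref{eq:duhamel} satisfies $\nabla z\in\cC(I;A)$.
\end{prop}

\begin{proof}
The chain rule gives $D(S_{t,\tau}g)=(S_{t,\tau}Dg)\,D\phi_{\tau,t}$ and
$$
D\phi_{\tau,t}=\Id+\int_t^\tau\bigl(S_{t,t_1}Dv(t_1)\bigr)D\phi_{t_1,t}\,dt_1.
$$
We solve this linear equation by iteration. Writing $L_tw:=w\,Dv(t)$, we get
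$$
D(S_{t,\tau}g)=\sum_{k\geq0}\int_t^\tau\!\int_t^{t_1}\!\!\cdots\!\int_t^{t_{k-1}}
S_{t,t_k}L_{t_k}S_{t_k,t_{k-1}}\cdots L_{t_1}S_{t_1,\tau}Dg\;dt_k\cdots dt_1,
$$
where the term $k=0$ is $S_{t,\tau}Dg$. As $Dv$ is bounded, the series converges
in $L^p$ whenever $Dg\in L^p$.

Let $\cF$ be the set of all the operators $S_{t,\tau}$, for all $T,R,v$ as in
the statement. It is bounded in $L^p$. Suppose that it is bounded by $K_X$ in an
admissible $X$. By \eqref{eq:X}, $L_t$ has norm at most $CR$ on $X$. The $k$-th
term of the series is thus bounded in $X$ by
$K_X^{k+1}(2CTR)^k\|Dg\|_X/k!$, whence
\begin{equation}\label{eq:grad}
\|\nabla S_{t,\tau}g\|_X\leq K_Xe^{2CK_X}\|\nabla g\|_X.
\end{equation}
So $\cF$ is bounded in $X^+$. By Lemma~\ref{l:boot}, it is bounded in $B^s$ and
in $A$. We may then take $X=A$ in \eqref{eq:grad}, which completes the proof of
\eqref{eq:transport}.

For the continuity, fix $t\in I$ and set $g:=z(t)$. Then
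$z(t')=S_{t',t}g+\int_t^{t'}S_{t',\tau}h(\tau)\,d\tau$, and the integral tends to
$0$ in $B^s$ as $t'\to t$. A mollification $g_\eps$ of $g$ satisfies
$\nabla g_\eps\in B^s$, so
$$
S_{t',t}g_\eps-g_\eps=\int_{t'}^tS_{t',\tau}\bigl(v(\tau)\cdot\nabla g_\eps\bigr)\,d\tau
$$
also tends to $0$ in $B^s$. Hence
$\limsup_{t'\to t}\|\nabla z(t')-\nabla g\|_A\leq(K+1)\|\nabla g-\nabla g_\eps\|_A$.
As $r<\infty$, the right-hand side tends to $0$ with $\eps$.
\end{proof}

\section{Elliptic estimates}\label{s:elliptic}

Let $\rho\in\cD_M$, and equip the $L^2$ vector fields with the scalar product
$\int\rho\,v\cdot w\,dx$. The orthogonal complement of the divergence-free fields
then consists of the fields $G$ such that $\rho G$ is a gradient. Let $\cQ_\rho$
be the orthogonal projector onto this complement. In other words, $G=\cQ_\rho F$
is the only $L^2$ field such that
\begin{equation}\label{eq:G}
\cQ G=\cQ F\quad\text{and}\quad\cP(\rho G)=0.
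\end{equation}
With $\nabla\Pi:=\rho G$, this is the equation $\dv(\rho^{-1}\nabla\Pi)=\dv F$.
For the usual $L^2$ norm, $\cQ_\rho$ and $\Id-\cQ_\rho$ have norm at most $M$.

\begin{lem}\label{l:L2}
If $\rho_i\in\cD_M$, $F_i\in L^2$ and $G_i=\cQ_{\rho_i}F_i$ for $i=1,2$, then
$$
\|G_2-G_1\|_{L^2}\leq M\|\cQ(F_2-F_1)\|_{L^2}+M^2\|(\rho_2-\rho_1)G_1\|_{L^2}.
$$
\end{lem}

\begin{proof}
We have $\cQ_{\rho_2}=\cQ_{\rho_2}\cQ$, while $\Id-\cQ_{\rho_2}$ annihilates
$G_2$ and $\rho_1G_1/\rho_2$. Therefore
\[
G_2-G_1=\cQ_{\rho_2}\cQ(F_2-F_1)
-(\Id-\cQ_{\rho_2})\Bigl(\frac{\rho_2-\rho_1}{\rho_2}\,G_1\Bigr).\qedhere
\]
\end{proof}

We come to the third application of Lemma~\ref{l:boot}.

\begin{prop}\label{p:elliptic}
Let $\rho\in\cD_M$, and let $F\in L^2\cap L^p$ satisfy $\dv F\in A$. Then
$\cQ_\rho F\in E$ and
$$
\|\cQ_\rho F\|_E\leq C_M\bigl(\|F\|_{L^2}+\|F\|_{L^p}+\|\dv F\|_A\bigr).
$$
\end{prop}

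\begin{proof}
Let $\cF$ be the set of all fields $G=\cQ_\rho F$ with $\rho\in\cD_M$ and
$\|F\|_{L^2}+\|F\|_{L^p}+\|\dv F\|_A\leq1$. It is bounded in $L^2$, and we have
to bound it in $B^s$. As $\rho^{-1}$ is Lipschitz, \eqref{eq:G} implies, in the
sense of distributions,
\begin{equation}\label{eq:system}
\dv G=\dv F,\qquad\curl G=-\rho^{-1}\nabla\rho\wedge G.
\end{equation}
Every field $w\in L^2$ satisfies
$\pa_iw^k=\pa_i\pa_k\Delta^{-1}\dv w+\sum_j\pa_i\pa_j\Delta^{-1}(\curl w)_{jk}$.
So, if $Y$ is admissible or is an $L^q$ space with $1<q<\infty$,
\begin{equation}\label{eq:divcurl}
\|\nabla w\|_Y\leq C\bigl(\|\dv w\|_Y+\|\curl w\|_Y\bigr)
\end{equation}
whenever the right-hand side is finite.

We first bound $G=\cQ F+\cP G$ in $L^p$. If $p<2$, take $\ov\rho$ from
Lemma~\ref{l:density}. By \eqref{eq:G} we have
$\ov\rho\,\cP G=\cP((\ov\rho-\rho)G)$, so
$$
\|G\|_{L^p}\leq C\|F\|_{L^p}+CM\|\rho-\ov\rho\|_{L^{p^*}}\|G\|_{L^2}\leq C_M.
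$$
If $p\geq2$, note that $\cP G$ is divergence-free and has the same curl as $G$.
Thus \eqref{eq:system} and \eqref{eq:divcurl} give
$\|\cP G\|_{W^{1,q}}\leq C_M\|G\|_{L^q}$. By Sobolev's embedding,
$$
\|G\|_{L^{q_1}}\leq C_M\bigl(1+\|G\|_{L^q}\bigr)\quad\text{if }\
2\leq q\leq q_1\leq p\ \text{ and }\ \frac1q-\frac1{q_1}<\frac1N.
$$
Starting from $L^2$, we reach $L^p$ in $N$ steps.

Suppose now that $\cF$ is bounded in an admissible $X$. Then \eqref{eq:system},
\eqref{eq:divcurl}, Lemma~\ref{l:density} and \eqref{eq:X} give
$$
\|\nabla G\|_X\leq C\|\dv F\|_A+C_M\|\nabla\rho\|_A\|G\|_X.
$$
So $\cF$ is bounded in $X^+$, and Lemma~\ref{l:boot} concludes the proof.
\end{proof}

\section{Proof of the well-posedness result}\label{s:proof}

Let the data be as in Theorem~\ref{th:main}. Fix $M$ such that
$M^{-1}\leq\rho_0\leq M$ and $K\|\nabla\rho_0\|_A\leq M$, and set
$$
U_0:=\|u_0\|_E+\|f\|_{L^1([-T_0,T_0];E)}.
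$$
We first construct a contraction that acts on the velocity alone. Uniqueness and
existence will both follow from it.

\subsection{A contraction}

Let $T\leq T_0$ and $TR\leq1$. Given $v\in\cV_{T,R}$, define $\rho$, $G$ and $u$,
in this order, by
\begin{equation}\label{eq:linear}
\left\{\begin{array}{ll}
\pa_t\rho+v\cdot\nabla\rho=0,&\quad\rho(0)=\rho_0,\\[1ex]
G=\cQ_\rho(f-v\cdot\nabla v),\\[1ex]
\pa_tu+v\cdot\nabla u=f-G,&\quad u(0)=u_0,
\end{array}\right.
\end{equation}
and put $\Phi(v):=\cP u$. We give $\cV_{T,R}$ the distance of $\cC(I;L^2)$. It is
then complete, by Proposition~\ref{p:facts}(v).

\begin{prop}\label{p:contraction}
There is $C_0\geq1$, depending only on $M,N,s,p,r$, such that if
\begin{equation}\label{eq:TR}
T\leq T_0,\qquad C_0U_0\leq R\qquad\text{and}\qquad C_0TR\leq1,
\end{equation}
then $\Phi$ maps $\cV_{T,R}$ into itself and is $\frac12$-Lipschitz. Moreover,
for every $v\in\cV_{T,R}$ we have $\rho(t)\in\cD_M$ on $I$, both $G$ and $u$ are
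in $\cC(I;L^2)$, and
\begin{equation}\label{eq:bounds}
\|G\|_{L^1(I;E)}+\sup_I\|u\|_E\leq R.
\end{equation}
\end{prop}

\begin{proof}
For divergence-free fields $v_1,v_2\in E$, we have
\begin{equation}\label{eq:sym}
\dv(v_1\cdot\nabla v_2)=\sum_{j,k}\pa_jv_1^k\,\pa_kv_2^j=\dv(v_2\cdot\nabla v_1).
\end{equation}
In particular, $v_2\cdot\nabla v_2-v_1\cdot\nabla v_1$ has the same divergence as
$(v_2-v_1)\cdot\nabla(v_1+v_2)$. As $A$ is an algebra of bounded functions, it
follows that, if $\|v_1\|_E,\|v_2\|_E\leq R$,
\begin{gather}
\|v_1\cdot\nabla v_1\|_{L^2}+\|v_1\cdot\nabla v_1\|_{L^p}
+\|\dv(v_1\cdot\nabla v_1)\|_A\leq CR^2,\label{eq:quad}\\
\|\cQ(v_2\cdot\nabla v_2-v_1\cdot\nabla v_1)\|_{L^2}
\leq CR\|v_2-v_1\|_{L^2}.\label{eq:lip}
\end{gather}

Let $v\in\cV_{T,R}$. Proposition~\ref{p:transport} shows that
$\rho(t)=S_{t,0}\rho_0$ lies in $\cD_M$. Hence $\pa_t\rho=-v\cdot\nabla\rho$ is
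bounded and $\rho\in\cC(I;L^\infty)$. Comparing two times by means of
Lemma~\ref{l:L2} and \eqref{eq:lip}, we get $G\in\cC(I;L^2)$. By
Proposition~\ref{p:elliptic} and \eqref{eq:quad},
$$
\|G(t)\|_E\leq C_M\bigl(\|f(t)\|_E+R^2\bigr)\quad\text{for a.e. }t\in I.
$$
So \eqref{eq:duhamel} defines $u\in\cC(I;L^2)$, and \eqref{eq:transport} gives
$$
\|G\|_{L^1(I;E)}+\sup_I\|u\|_E+\sup_I\|\cP u\|_E\leq C_M(U_0+TR^2).
$$
If $C_0$ is large enough, the right-hand side is at most $R$. This proves
\eqref{eq:bounds} and $\Phi(v)\in\cV_{T,R}$.

Now take $v_1,v_2\in\cV_{T,R}$. Write $\delta v:=v_2-v_1$, and likewise
$\delta\rho$, $\delta G$, $\delta u$, and let $d:=\sup_I\|\delta v\|_{L^2}$. Then
$$
(\pa_t+v_2\cdot\nabla)\delta\rho=-\delta v\cdot\nabla\rho_1,\qquad
(\pa_t+v_2\cdot\nabla)\delta u=-\delta v\cdot\nabla u_1-\delta G,
$$
with zero initial data. We use in turn \eqref{eq:duhamel}, Lemma~\ref{l:L2} with
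\eqref{eq:lip}, and \eqref{eq:duhamel} with \eqref{eq:bounds}:
\begin{align*}
\|\delta\rho(t)\|_{L^2}&\leq C_MTd,\\
\|\delta G(t)\|_{L^2}&\leq C_M\bigl(R+T\|G_1(t)\|_{L^\infty}\bigr)d,\\
\|\delta u(t)\|_{L^2}&\leq C_M\bigl(TR+T\|G_1\|_{L^1(I;L^\infty)}\bigr)d\leq C_MTRd.
\end{align*}
As $\|\cP\delta u\|_{L^2}\leq\|\delta u\|_{L^2}$, the map $\Phi$ is
$\frac12$-Lipschitz if $C_0$ is large enough.
\end{proof}

\subsection{Uniqueness}

Let $(\rho,u,\nabla\Pi)$ be a solution in the class of Theorem~\ref{th:main}. As
$\pa_tu$ is a divergence-free $L^2$ field, $G:=\rho^{-1}\nabla\Pi$ satisfies
\eqref{eq:G} with $F=f-u\cdot\nabla u$. So \eqref{eq:linear} holds with $v=u$.
This shows that $u$ determines $\rho$ and $\nabla\Pi$, and that $\Phi(u)=u$.

Given two solutions with the same data, choose $R\geq C_0U_0$ larger than the
norms in $E$ of both velocities at all times. By
Proposition~\ref{p:contraction}, the solutions agree near $t=0$. The argument
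can be restarted from any interior time at which the two pairs $(\rho,u)$ agree.
These times thus form a nonempty open and closed subset of $(-T,T)$, and the
solutions coincide.

\subsection{Existence}

Take $T\in(0,T_0]$ with $C_0^2TU_0\leq1$, and $R:=(C_0T)^{-1}$. Then
\eqref{eq:TR} holds, so $\Phi$ has a fixed point $v\in\cV_{T,R}$. Let $\rho,G,u$
be given by \eqref{eq:linear}, so that $v=\cP u$.

\subsubsection*{Step 1. Incompressibility}
If $g\in\cC^1(\R^N)$, and if $g$ and $v\cdot\nabla g$ are integrable, then
\begin{equation}\label{eq:ibp}
\int_{\R^N}v\cdot\nabla g\,dx=0,
\end{equation}
because $v\cdot\nabla g$ is the divergence of the integrable field $gv$.

Set $w:=u-v=\cQ u$. This field is bounded in $E$ and vanishes at $t=0$. The
last equation of \eqref{eq:linear} reads
$$
\pa_tu=(f-v\cdot\nabla v-G)-v\cdot\nabla w,
$$
with every term in $L^\infty(I;L^2)$. By \eqref{eq:G}, $\cQ$ annihilates the
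expression in parentheses. Hence $\pa_tw=-\cQ(v\cdot\nabla w)$. As $\cQ$ is
symmetric and $\cQ w=w$, we obtain from \eqref{eq:ibp}
$$
\frac d{dt}\|w\|_{L^2}^2=-\int_{\R^N}v\cdot\nabla|w|^2\,dx=0.
$$
So $u=v$ is divergence-free. By \eqref{eq:G} again, $\rho G$ is a gradient
$\nabla\Pi$. Thus $(\rho,u,\nabla\Pi)$ solves \eqref{eq:euler}.

\subsubsection*{Step 2. Regularity and energy equality}
We know that $\rho\in\cC(I;L^\infty)$ takes its values in $\cD_M$. This gives
$\rho^{\pm1}\in\cC_b(I\times\R^N)$ and $\nabla\rho\in\cC_w(I;A)$. Together with
Lemma~\ref{l:density} and Proposition~\ref{p:contraction}, it also gives
$\nabla\Pi=\rho G\in\cC(I;L^2)\cap L^1(I;B^s)$. If $p<2$,
Lemma~\ref{l:density} provides $\ov\rho>0$ with $\rho_0-\ov\rho\in L^{p^*}$.
Since $p^*<\infty$, this constant is unique and
$\rho(t)-\ov\rho=S_{t,0}(\rho_0-\ov\rho)$ is continuous in $L^{p^*}$.

The velocity is bounded in $B^s$ and, by \eqref{eq:duhamel}, continuous in $L^p$.
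Hence $u\in\cC_w(I;B^s)$. If $r<\infty$, Proposition~\ref{p:transport} shows that
$\nabla\rho$ and $\nabla u$ are in $\cC(I;A)$, and so $u\in\cC(I;B^s)$. If
$r=\infty$, we may pick $\sigma\in(1+N/p,s)$, and $u\in\cC(I;B^\sigma)$ by
interpolation. In both cases $\nabla u\in\cC(I;L^\infty)$. It follows that
$\pa_tu=f-G-u\cdot\nabla u$ is in $\cC(I;L^2)$, that is, $u\in\cC^1(I;L^2)$.

Finally, \eqref{eq:euler} implies
$$
\pa_t(\rho|u|^2)+u\cdot\nabla(\rho|u|^2)+2u\cdot\nabla\Pi=2\rho f\cdot u,
$$
with every term in $L^\infty(I;L^1)$. The second term has zero integral over
$\R^N$ by \eqref{eq:ibp}. So has the third, since gradients are orthogonal to
divergence-free fields in $L^2$. Integration in space and time yields
\eqref{eq:energy}, and Theorem~\ref{th:main} is proved.\qed

\end{document}
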